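\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hmot}{\mathcal{H}_{\mathrm{mot}}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\SH}{\mathbf{SH}_{\et}}
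\newcommand{\RigSH}{\mathbf{RigSH}_{\et}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The weak Lefschetz theorem and the connectivity of motivic Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayoub proved that the motivic Hopf algebroid is connective for the classical Weil cohomology theories and for those derived from them by rigid analytification. We prove connectivity for every Weil cohomology theory that satisfies the weak Lefschetz theorem and has its Tate twist in degree zero. This holds in algebraic and in rigid analytic geometry, over any ground field, and with coefficients in any connective commutative ring spectrum. We show that all the theories treated by Ayoub satisfy the hypothesis. Over $\C$, we prove that the weak Lefschetz theorem is also necessary, for theories with field coefficients that can be compared with Betti cohomology.
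\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field and let $\Gamma_W$ be a Weil cohomology theory for $k$-varieties, with coefficients in a commutative ring spectrum $A_W$. In \cite{Ayo23}, Ayoub associates to $\Gamma_W$ a motivic Hopf algebroid $\Hmot(\Gamma_W)$. This is a derived object, and one needs it to be connective in order to obtain a motivic Galois groupoid in spectral algebraic geometry. For Betti cohomology, connectivity was established in \cite[Corollaire 2.105]{Ayo14} using an explicit complex of differential forms. The main theorem of \cite{Ayo23}, Theorem 7.1 there, extends this to ten theories: $\ell$-adic cohomology, rigid cohomology, the three `new' Weil cohomology theories of \cite{Ayo20}, and their rigid analytic counterparts. Its proof is a reduction to the Betti case, and it requires a valued field of characteristic zero with a complex embedding. We know of no later extension of this list.

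The purpose of this paper is to replace the list by a condition. We call $\Gamma_W$ a \emph{Lefschetz theory} if $A_W$ is connective, the Tate twist sits in degree zero, and
$$\pi_{-i}\,\Gamma_W(X\smallsetminus H)=0\qquad\text{for } i>\dim(X)$$
whenever $H$ is a smooth hyperplane section of a smooth projective variety $X$. This is the weak Lefschetz theorem. A theory for rigid analytic varieties is called Lefschetz if the induced theory over the residue field is so. Our main result, Theorem \ref{thm:main}, states that \emph{the motivic Hopf algebroid of every Lefschetz theory is connective}. More generally, the algebra comparing two Lefschetz theories is connective. The ground field is arbitrary, and no comparison with a classical theory is assumed.

The condition is automatic when the closed points of $\Spec(\pi_0A_W)$ have positive residue characteristic (Proposition \ref{prop:auto}). This gives, for instance, the connectivity theorem for $\ell$-adic cohomology over valued fields of characteristic $p$. It is less clear that the new Weil cohomology theories are Lefschetz, since projective varieties need not lift to characteristic zero. We prove this in Theorem \ref{thm:special}, which shows that Artin vanishing over a valued field implies the weak Lefschetz theorem over its residue field. Thus all ten theories above are covered. For the new theories, the connectivity of the coefficient ring is taken from \cite{Ayo20,Ayo23}.

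Some hypothesis is needed: Example \ref{exm:shear} is a theory with coefficients in $\C$, and with the usual Tate twist, whose Hopf algebroid is not connective. Theorem \ref{thm:converse} shows that we have found the right one. Over $\C$, among the theories with field coefficients and the usual Tate twist that can be compared with Betti cohomology, connectivity is \emph{equivalent} to the weak Lefschetz theorem. On the other hand, we do not prove the stronger conjecture, recalled in the introduction of \cite{Ayo23}, that the motivic Hopf algebra also has no homotopy in positive degrees.

The proof of the main theorem rests on a way of truncating motives that works for all Lefschetz theories at once (Theorem \ref{thm:trunc}). Cutting a variety into cohomological cells by hyperplane sections is an idea of Beilinson and Nori \cite{Bei87,Nor02}. It was applied to Voevodsky motives in \cite{Bon07,CG17}, and flags of general hyperplanes are used in a similar way in \cite{dCM10}. The difficulty with an abstract theory is that a motive is a complex of varieties. Compatible sections of its terms are not general, so the weak Lefschetz theorem does not apply to them. We avoid this by showing that every constructible rational motive is, up to shift and twist, a direct summand of the motive of a single pair $(\Aff^d,Z)$. After one alteration, general hyperplanes suffice.

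Section \ref{sec:lef} introduces Lefschetz theories. Section \ref{sec:special} contains the passage from a valued field to its residue field, and Section \ref{sec:ex} the examples. The truncations are constructed in Section \ref{sec:trunc}. The connectivity theorem is proved in Section \ref{sec:main}, and its converse in Section \ref{sec:converse}.

\subsection*{Notations and conventions}

\subsubsection*{Motives}
We follow the notation of \cite{Ayo23} and cite its arXiv version. Thus $\Lambda$ is a connective commutative ring spectrum, $k$ is a field whose exponent characteristic is invertible in $\pi_0(\Lambda)$, and $K$ is a field with a valuation of height $1$ and residue field $k$. There is no restriction on the characteristic of $K$. We have the $\infty$-categories of \'etale motives and the symmetric monoidal functors
$$\SH(k;\Lambda)\xrightarrow{\xi^*}\RigSH(K;\Lambda)\xleftarrow{\Rig^*}\SH(K;\Lambda),$$
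with right adjoints $\xi_*$ and $\Rig_*$. For an algebraic variety $X$, we write $\M(X)$ for its homological motive and $\h(X)$ for the dual. We write $\M(X,Z)$ and $\h(X,Z)$ for the relative versions, and $\h_c(X)$ for the version with compact support. With rational coefficients we freely use the six operations, purity, duality, the Mayer--Vietoris property for closed covers, and the fact that compact motives over a field are dualizable \cite{CD19}. A module is $a$-connective if its homotopy groups vanish in degrees $<a$.

\subsubsection*{Weil cohomology theories}
A Weil cohomology theory $\Gamma_W$, algebraic or rigid analytic, is understood in the sense of \cite[Definitions 1.1 \& 2.1]{Ayo23}. We denote by $A_W=\Gamma_W(\pt)$ its coefficient ring, by $\bG_W$ its Weil spectrum, and by $\R_W^*$ its realization functor. We set $A_W(r)=\R_W^*(\Lambda(r))$. The following facts will be used throughout.
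\begin{enumerate}
\item[(W1)] The functor $\R_W^*$ is symmetric monoidal and colimit-preserving, and its right adjoint sends $A_W$ to $\bG_W$. The $\infty$-categories of $A_W$-modules and of $\bG_W$-modules are equivalent. In particular, every commutative $\bG_W$-algebra is the Weil spectrum of a scalar extension $\Gamma_W\otimes_{A_W}B$. See \cite[Propositions 1.11 \& 2.6, Corollaries 1.15 \& 2.11]{Ayo23}.
\item[(W2)] If $\Gamma_W$ is rigid analytic, then $\xi_*\Gamma_W$ and $\Rig_*\Gamma_W$ are Weil cohomology theories with realizations $\R_W^*\xi^*$ and $\R_W^*\Rig^*$. See \cite[Proposition 3.2]{Ayo23}.
\item[(W3)] If $e$ is the morphism given by an algebraic extension of the ground field, then $e^*\bG_W$ is a Weil spectrum with coefficient ring $\R_W^*(e_*\Lambda)$. See \cite[Theorems 5.1 \& 5.5]{Ayo23}.
\item[(W4)] (Rigidity.) Over an algebraically closed ground field, torsion motives are equivalent to torsion $\Lambda$-modules, and they compute \'etale cohomology \cite[Theorems 2.10.3 \& 2.10.4]{AGV22}. Hence the morphism from the constant motive $A_W$ to $\bG_W$ has a uniquely divisible cofiber.
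\end{enumerate}
The \emph{comparison algebra} of two theories on the same category of varieties is the coefficient ring of the Weil spectrum $\bG_W\otimes\bG_{W'}$, namely
$$\cH(W,W')=\R_W^*(\bG_{W'}).$$
The Hopf algebroid $\Hmot(\Gamma_W)$ is given by $A_W$ in cosimplicial degree $0$ and by $\cH(W,W)$ in degree $1$. It is connective if and only if these two algebras are \cite[Lemma 4.3]{Ayo23}.

\section{Lefschetz theories}\label{sec:lef}

\begin{dfn}
A Weil cohomology theory $\Gamma_W$ is \emph{normalized} if $A_W$, $A_W(1)$ and $A_W(-1)$ are connective. A normalized theory for algebraic varieties is called:
\begin{enumerate}
\item a \emph{Lefschetz theory} if $\Gamma_W(X\smallsetminus H)$ is $(-n)$-connective for every smooth projective $X$ of pure dimension $n$ and every smooth very ample divisor $H\subset X$;
\item an \emph{Artin theory} if $\Gamma_W(U)$ is $(-n)$-connective for every smooth affine $U$ of pure dimension $n$.
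\end{enumerate}
A theory $\Gamma_W$ for rigid analytic $K$-varieties is a \emph{Lefschetz theory} if $\xi_*\Gamma_W$ is.
\end{dfn}

\begin{rmk}\label{rmk:dual}
Artin theories are Lefschetz. If $\Lambda=\Q$, Poincar\'e duality gives
$$\M(X,H)\simeq \h(X\smallsetminus H)(n)[2n].$$
So condition (1) says that $\R_W^*\M(X,H)$ is $n$-connective. When $A_W$ is a field, this is the usual statement that restriction to $H$ is bijective in degrees $<n-1$ and injective in degree $n-1$.
\end{rmk}

\begin{lemma}\label{lem:scalar}
Assume that $A_W$ is connective.
\begin{enumerate}
\item If $\Gamma_W$ is Lefschetz, so is $\Gamma_W\otimes_{A_W}B$ for every connective $A_W$-algebra $B$. The converse holds if $B$ is faithfully flat.
\item If $\Gamma_W\otimes_{A_W}\kappa$ is Lefschetz for the residue field $\kappa$ of every maximal ideal of $\pi_0(A_W)$, then $\Gamma_W$ is Lefschetz.
\end{enumerate}
The same statements hold for Artin theories.
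\end{lemma}

\begin{proof}
Part (1) is clear. The modules occurring in the definition are dualizable. The lowest nonzero homotopy group of a dualizable module is finitely generated, so (2) follows from Nakayama's lemma.
\end{proof}

Let $e$ be the morphism given by an algebraic closure of the ground field, with a chosen extension of the valuation in the rigid analytic case. We write $\Gamma_{\overline W}$ for the theory with Weil spectrum $e^*\bG_W$.

\begin{lemma}\label{lem:closure}
Assume that $A_W$ is connective.
\begin{enumerate}
\item The $A_W$-algebra $A_{\overline W}$ is faithfully flat, and $\cH(\overline W,\overline{W'})\simeq A_{\overline W}\otimes_{A_W}\cH(W,W')$ for every $\Gamma_{W'}$.
\item The theory $\Gamma_W$ is Lefschetz if and only if $\Gamma_{\overline W}$ is. The same holds for the Artin property of $\Gamma_W$ in the algebraic case, and of $\Rig_*\Gamma_W$ in the rigid analytic case.
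\end{enumerate}
\end{lemma}

\begin{proof}
Purely inseparable extensions do not change the categories of motives \cite[\S 2.9]{AGV22}. Hence $A_{\overline W}$ is the filtered colimit of the algebras $B=\Gamma_W(L)$, where $L$ runs over the finite Galois extensions of $k$ (resp.\ of $\widehat K$). The module $B$ is dualizable, and $B\otimes_{A_W}B$ is a finite sum of copies of $B$. Looking at extreme degrees, we see that $B\otimes_{A_W}\kappa$ is concentrated in degree zero for every residue field $\kappa$. It is nonzero because $\Gamma_W\otimes_{A_W}\kappa$ satisfies Galois descent. So $B$ is finite projective and faithful. The formula in (1) is (W3) applied to $\bG_W\otimes\bG_{W'}$.

The restriction of $\Gamma_{\overline W}$ to the original ground field is $\Gamma_W\otimes_{A_W}A_{\overline W}$, and restriction commutes with $\xi_*$ and $\Rig_*$. By Lemma \ref{lem:scalar}, it remains to see that an algebraic theory over $k^{\rm alg}$ is Lefschetz if its restriction to $k$ is. Let $(X,H)$ be a pair over $k^{\rm alg}$. In positive characteristic we may replace it by a Frobenius twist, which does not change its motive. So we may assume that it comes from a pair $(X_0,H_0)$ over a finite separable extension of $k$. Viewing $(X_0,H_0)$ over $k$, we find that $(X,H)$ is open and closed in its base change to $k^{\rm alg}$. This proves the claim, and the argument for Artin theories is the same.
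\end{proof}

\begin{prop}\label{prop:auto}
Assume that $A_W$ is connective and that every maximal ideal of $\pi_0(A_W)$ has positive residue characteristic. Then $\Gamma_W$ is Lefschetz. In the algebraic case, it is an Artin theory.
\end{prop}

\begin{proof}
It suffices to treat the algebraic case. By Lemmas \ref{lem:scalar} and \ref{lem:closure}, we may assume that $k$ is algebraically closed and that $A_W$ is a field of characteristic $\ell>0$. Then $\ell$ is invertible in $k$, and by (W4) the theory is \'etale cohomology with coefficients in $A_W$. We conclude by Artin's vanishing theorem \cite[XIV, Corollaire 3.2]{SGA4}.
\end{proof}

\section{From the generic fiber to the special fiber}\label{sec:special}

The goal of this section is the following result.

\begin{thm}\label{thm:special}
Let $\Gamma_W$ be a Weil cohomology theory for rigid analytic $K$-varieties. If $\Rig_*\Gamma_W$ is an Artin theory, then $\Gamma_W$ is Lefschetz.
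\end{thm}

Until the proof of the theorem, we assume that $\Lambda=\Q$ and that $K$ is algebraically closed. We set $\Xi=\xi_*\Q$. For a $K^\circ$-scheme $\cY$ of finite presentation, let
$$\Psi=i^*j_*:\SH(\cY_K;\Q)\to\SH(\cY_k;\Q),$$
where $j$ and $i$ are the inclusions of the two fibers. These functors commute with proper direct images and smooth inverse images. For $\cY=\Spec(K^\circ)$ we have $\Psi\simeq\xi_*\Rig^*$ by \cite[Corollary 3.8.18 \& Theorem 3.8.19]{AGV22}. In particular, $\Psi\Q$ is constant with value $\Xi$ wherever $\cY$ is smooth. We write ${\rm S}(-)$ for the free commutative algebra.

\begin{lemma}\label{lem:xi}
Let $\Gamma_W$ be a rigid analytic theory and let $\R^*$ be the realization of $\xi_*\Gamma_W$.
\begin{enumerate}
\item There is a morphism of $A_W$-algebras $\R^*\Xi\to A_W$ such that, for every rigid analytic motive $N$,
$$\R_W^*(N)\simeq A_W\otimes_{\R^*\Xi}\R^*(\xi_*N).$$
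\item The algebra $\Xi$ is a filtered colimit of algebras of the form ${\rm S}(\Q^{\oplus r}(-1)[-1])$. If the value group of $K$ is isomorphic to $\Q$, then $\Xi={\rm S}(\Q(-1)[-1])=\Q\oplus\Q(-1)[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.7.21]{AGV22}, the functor $\xi_*$ induces a symmetric monoidal equivalence between $\RigSH(K;\Q)$ and $\Xi$-modules. Therefore
$$\xi_*(\bG_W\otimes N)\simeq\xi_*\bG_W\otimes_{\xi_*\bG_W\otimes\Xi}(\xi_*\bG_W\otimes\xi_*N),$$
and (1) follows from (W1). If the value group has finite dimension $r$ over $\Q$, then $\Xi\simeq{\rm S}(\Q^{\oplus r}(-1)[-1])$ by \cite[Theorem 3.13]{Ayo23}. In general, $K$ is the filtered union of its nontrivially valued algebraically closed subfields of finite transcendence degree. Their value groups are finite dimensional. Since $\Xi=i^*j_*\Q$, part (2) follows by continuity \cite[Proposition 3.2.4]{AGV22}.
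\end{proof}

The next lemma is a special case of \cite[Th\'eor\`eme 3.3.10]{Ayo07}. We include the short proof.

\begin{lemma}\label{lem:branch}
Let $\varpi\ne0$ lie in the maximal ideal of $K^\circ$, and let $\cY$ be smooth over $K^\circ[a,b]/(ab-\varpi)$. Let $X=\{b=0\}$, and let $v$ be the inclusion of $X\smallsetminus\{a=0\}$ in $X$. Then $(\Psi\Q)|_X\to v_*\Xi$ is an equivalence.
\end{lemma}

\begin{proof}
By smooth base change, it suffices to treat the blow-up of $\Spec(K^\circ[b])$ along $(b,\varpi)$, with $X\simeq\PP^1$ the exceptional curve. This scheme is smooth along the complement $\Aff^1\subset X$ of the node. By proper base change, $(\Psi\Q)|_X$ has global sections $\Xi$, and they restrict isomorphically to $\Aff^1$. So the fiber of our morphism is supported at the node and has no global sections. Hence it is zero.
\end{proof}

We now fix a connected smooth projective $k$-variety $X$ of dimension $n\geq1$ and a smooth very ample divisor $H\subset X$. Let $V$ be the total space of the line bundle $\mathcal O_H(-H)$, with $H$ embedded as the zero section. Although $X$ need not lift, the union of $X$ and $V$ along $H$ does.

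\begin{lemma}\label{lem:model}
Let $O_0$ be a discrete valuation ring of characteristic zero with uniformizer $p$ and residue field $k$. For $e$ large, set $O=O_0[\varpi]$ with $\varpi^e=p$. There are a flat quasi-projective $O$-scheme $\cY$ and a function $y$ on $\cY$ with the following properties.
\begin{enumerate}
\item The generic fiber is smooth and affine of dimension $n$, and $-1$ is not a critical value of $y$ on it.
\item The special fiber is $X\cup_HV$. The scheme $\cY$ is smooth over $O$ outside $H$. Locally along $H$, it is smooth over $O[a,b]/(ab-\varpi)$, with $X=\{b=0\}$.
\item The function $y$ vanishes on $X$. On $V$ it is the fiberwise linear function given by a section of $\mathcal O_H(H)$ whose zero scheme $H'\subset H$ is a smooth divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $X$ in $\PP^d$ with $H$ the section at infinity, so that $U=X\smallsetminus H$ is closed in $\Aff^d=\Spec(k[x_1,\dots,x_d])$. By Bertini, we may assume that $x_1$ cuts out a smooth divisor $H'$ on $H$. Lift $U$ to a connected smooth affine $O_0$-scheme $\widetilde U$ \cite[Tag 07M8]{Stacks}, and lift the $x_i$ to functions on $\widetilde U$. Complete them to a system of generators of $\mathcal O(\widetilde U)$. After subtracting polynomials in the $x_i$, the additional generators vanish on $U$. Thus, after enlarging $d$, we have a closed immersion $\widetilde U\subset\Aff^d_{O_0}$ lifting $U\subset\Aff^d_k$.

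Set $y_i=\varpi x_i$, and blow up $\Spec(O[y_1,\dots,y_d])$ along $(y_1,\dots,y_d,\varpi)$. The charts are $\Spec(O[x_1,\dots,x_d])$ and
$$B_j=\Spec\big(O[a,b,(u_i)_{i\neq j}]/(ab-\varpi)\big),\qquad a=1/x_j,\quad b=y_j,\quad u_i=x_i/x_j.$$
Note that $(a,u)$ are the usual coordinates on the $j$-th chart of $\PP^d$. Let $\cY$ be the schematic closure of $\widetilde U_O$ in the blow-up, and let $y=y_1$. The generic fiber of $\cY$ is that of $\widetilde U_O$. In characteristic zero, $x_1$ has finitely many critical values on it, so (1) holds for $e$ large.

Let $F$ run through a finite set of homogeneous generators of the ideal of $X$. The dehomogenization of $F$ lifts to an element $f+pg$ of the ideal of $\widetilde U$, with $\deg(f)\leq\deg(F)$. Take $e>\deg(g)$ for all these $g$. Then $pg(x)\in\varpi O[y_1,\dots,y_d]$. So $a^{\deg(F)}(f+pg)$ is a regular function on $B_j$ that vanishes on $\cY$ and reduces to $F(a,u)$. It follows that $\cY_k\cap B_j$ is a closed subscheme of
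\begin{equation}\label{eq:fiber}
\{(a,b,u)\mid ab=0,\ (a,u)\in X\}.
\end{equation}
The scheme \eqref{eq:fiber} is reduced, and it is the corresponding chart of $X\cup_HV$.

Now $\cY_k$ contains $X$, the closure of $U$. Hence $\cY$ has dimension $n+1$ at each closed point of $H$, and its subscheme $\{a=0\}$ has dimension at least $n$ there. This subscheme lies in $V$, so $\cY_k$ contains every component of $V$. Therefore $\cY_k=X\cup_HV$. Since $a$ is a local equation of the smooth divisor $H$ in $X$, the scheme \eqref{eq:fiber} is smooth over $k[a,b]/(ab)$ along $a=0$. The fibral criterion of flatness gives (2). Property (3) is clear.
\end{proof}

Fix an integer $m\geq2$ invertible in $k$, and let $V'\to V$ be the cover $z^m=1+y$. The variety $V'$ is smooth, because $y:V\to\Aff^1$ is smooth where $y\neq0$. For an object $N$ with an action of $\mu_m$, we write $N^\circ$ for the direct summand complementary to the invariants. As usual with Kummer covers, this summand has no cohomology at infinity.

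\begin{lemma}\label{lem:kummer}
The morphism $\h_c(V')^\circ\to\h(V')^\circ$ is an equivalence. Moreover,
$$\h(V',H\times\mu_m)\simeq\h(H\smallsetminus H')^{\oplus m-1}[-1].$$
\end{lemma}

\begin{proof}
Let $q:V'\to V$ be the projection and $\cK=(q_*\Q)^\circ$. Let $j$ be the inclusion of $V$ in its projective completion, and $i$ the section at infinity. For the first assertion, we must show that $i^*j_*\cK=0$.

Near infinity we may write $y=u/w$, where $w$ is a local equation of the section at infinity and $u$ is a local equation of $H'$ in $H$, or a unit. The cover is $z^m=s/w$ with $s=w+u$. Either $(w,s)$ is part of a coordinate system, or $s$ is a unit that can be absorbed in $w$. By smooth base change, we may therefore work on $\Aff^1_w\times T$, where $T$ is the $s$-line or the point $s=1$.

After the substitution $w=t^m$, the motive $\cK$ becomes the inverse image of the analogous motive $\cK_T$ attached to the cover $(tz)^m=s$ of $T$. By \cite[Lemma 3.14]{Ayo23}, which computes $i^*j_*$ of such an inverse image, we obtain
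$$i^*j_*\cK\simeq(\cK_T\otimes\h(\mathbb G_{\rm m}))^{\mu_m}.$$
The group $\mu_m$ acts trivially on the rational motive of $\mathbb G_{\rm m}$, and without invariants on $\cK_T$. So this object vanishes.

For the second assertion, we stratify $H$. Over $H'$, the pair $(V',H\times\mu_m)$ is a disjoint union of line bundles with their zero sections, so its motive vanishes. Over $H\smallsetminus H'$, the function $y$ trivializes $V$, and the pair is $(H\smallsetminus H')\times(\Aff^1_z,\mu_m)$. The Gysin sequence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
By Lemmas \ref{lem:scalar} and \ref{lem:closure} and Proposition \ref{prop:auto}, we may assume that $K$ is algebraically closed and that $A=A_W$ is a field of characteristic zero. We may then take $\Lambda=\Q$. Let $\R^*$ be the realization of $\xi_*\Gamma_W$. We must show that $\R^*\h(X\smallsetminus H)$ is $(-n)$-connective.

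If $K$ and $k$ have the same characteristic, a maximal subfield of $K^\circ$ maps isomorphically onto $k$. For smooth projective $X$ we then have $\xi^*\M(X)\simeq\Rig^*\M(X_K)$, functorially in $X$. We conclude by Remark \ref{rmk:dual}.

Assume now that $K$ has characteristic $0$ and $k$ has characteristic $p>0$. Let $K_0\subset K$ be maximal among the subfields with value group $|p|^{\Z}$. Its residue field is $k$. Indeed, any missing residue class could be adjoined without changing the value group, by taking an arbitrary lift in the transcendental case and a root of a lift of the minimal polynomial in the algebraic case. Restricting $\Gamma_W$ to the algebraic closure of $K_0$ in $K$ changes neither the hypothesis nor $\xi_*\Gamma_W$. So we may assume that the value group of $K$ is isomorphic to $\Q$.

By Lemma \ref{lem:xi}(2), $\R^*\Xi$ is now the square-zero extension $A\oplus A[-1]$, whose augmentation is unique up to homotopy. Lemma \ref{lem:xi}(1) then gives cofiber sequences
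$$\R_W^*(N)[-1]\to\R^*(\xi_*N)\to\R_W^*(N).$$
Take $N=\Rig^*\h(Y')$, with $Y'$ smooth affine of dimension $n$ over $K$. The hypothesis on $\Rig_*\Gamma_W$ shows that
\begin{equation}\label{eq:bound}
\R^*(\Psi\h(Y'))\quad\text{is $(-n-1)$-connective.}
\end{equation}

We argue by induction on $n$, the case $n=0$ being trivial. We may assume that $X$ is connected. Apply Lemma \ref{lem:model} with $O_0=K_0^\circ$, extend scalars to $K^\circ$, and let $\cY'\to\cY$ be the cover $z^m=1+y$. Its generic fiber $Y'$ is smooth and affine. Its special fiber is the union of $X\times\mu_m$ and $V'$. The cover is \'etale near $X$, and $\cY'$ is smooth along $V'\smallsetminus(H\times\mu_m)$.

Let $F=\Psi\Q$ on $\cY'_k$, and let $\pi$ be the structural morphism of $\cY'_k$. Restricting $F$ to $X\times\mu_m$ and using Lemma \ref{lem:branch}, we obtain a $\mu_m$-equivariant cofiber sequence
\begin{equation}\label{eq:seq}
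\h(V',H\times\mu_m)\otimes\Xi\to\pi_*F\to\h((X\smallsetminus H)\times\mu_m)\otimes\Xi.
\end{equation}
There is a similar sequence for $\pi_!F$, with compact supports in the first term and with the same third term, since $X$ is proper. By Lemma \ref{lem:kummer}, the morphism $(\pi_!F)^\circ\to(\pi_*F)^\circ$ is therefore an equivalence.

On the other hand, $\pi_!F\to\pi_*F$ factors through $\Psi\h(Y')$. To see this, choose an open immersion $u$ of $\cY'$ in a projective $K^\circ$-scheme, and set $G=\Psi(u_{K,*}\Q)$. Then $G$ restricts to $F$, so we have morphisms $u_{k,!}F\to G\to u_{k,*}F$. By proper base change, the direct image of $G$ to $\Spec(k)$ is $\Psi\h(Y')$.

Thus $(\pi_*F)^\circ$ is a direct summand of $\Psi\h(Y')$, and its realization is $(-n-1)$-connective by \eqref{eq:bound}. By Lemma \ref{lem:kummer} and the induction hypothesis for $(H,H')$, the realization of the first term of \eqref{eq:seq} is $(-n-1)$-connective as well. Apply $(-)^\circ$ to \eqref{eq:seq}. It follows that
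$$\R^*\h(X\smallsetminus H)^{\oplus m-1}\otimes_A(A\oplus A[-1])$$
is $(-n-1)$-connective. Hence $\R^*\h(X\smallsetminus H)$ is $(-n)$-connective.
\end{proof}

\section{Examples of Lefschetz theories}\label{sec:ex}

We refer to \cite[\S 6]{Ayo23} for the definitions of the theories below.

\begin{prop}\label{prop:examples}
The following theories are Lefschetz whenever they are defined:
\begin{enumerate}
\item $\Gamma_\ell$, $\Gamma_\B$ and $\Gamma_\dR$ on algebraic varieties;
\item $\Gamma_\ell$, $\Gamma_\dR^\dagger$, $\widehat\Gamma_{\new,\,\ell}$, $\widehat\Gamma_{\new,\,\B}$ and $\widehat\Gamma_{\new,\,\dR}$ on rigid analytic $K$-varieties;
\item $\Gamma_{\rm rig}$, $\Gamma_{\new,\,\ell}$, $\Gamma_{\new,\,\B}$ and $\Gamma_{\new,\,\dR}$ on algebraic $k$-varieties.
\end{enumerate}
For the new theories, we assume as in \cite[Theorem 7.1]{Ayo23} that $K$ has a complex embedding.
\end{prop}

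\begin{proof}
The coefficient ring of $\Gamma_\ell$ is connective and $\ell$-complete, so Proposition \ref{prop:auto} applies in both settings. The theories in (1) are in fact Artin theories. For $\Gamma_\B$ this is the Andreotti--Frankel theorem, and for $\Gamma_\dR$ it follows from the length of the de Rham complex.

The other theories in (2) have connective coefficient rings. For the new theories, this is the part of \cite[Theorem 7.1]{Ayo23} in cosimplicial degree zero, which rests on \cite[Corollaire 3.8]{Ayo20}. Applying $\Rig_*$ to any of them gives a theory receiving a morphism from one of the theories in (1). For $\Gamma_\dR^\dagger$ this is \cite[Proposition 6.14]{Ayo23}, and for the new theories it is the unit of the adjunction $(\Rig^*,\Rig_*)$. By (W1) and Lemma \ref{lem:scalar}, we obtain an Artin theory, and Theorem \ref{thm:special} applies. Finally, the theories in (3) are by definition the images under $\xi_*$ of theories in (2).
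\end{proof}

\section{Truncations of constructible motives}\label{sec:trunc}

In this section, $k$ is algebraically closed and $\Lambda=\Q$.

\begin{dfn}
For $a\in\Z$, let $\cD_{\geq a}$ be the class of compact motives $N$ such that $\R_W^*(N)$ is $a$-connective for every Lefschetz theory $\Gamma_W$. Let $\cD_{\leq a}$ be the class of compact motives whose dual lies in $\cD_{\geq-a}$.
\end{dfn}

These classes are stable under extensions. They are stable under Tate twists because Lefschetz theories are normalized. We call a compact motive $N$ \emph{truncatable} if, for every $a\in\Z$, there is a cofiber sequence
$$N_{\leq a}\to N\to N_{>a}\qquad\text{with } N_{\leq a}\in\cD_{\leq a}\text{ and } N_{>a}\in\cD_{\geq a+1}.$$
No uniqueness is required. Shifts and twists of truncatable motives are truncatable.

\begin{thm}\label{thm:trunc}
Every compact object of $\SH(k;\Q)$ is a direct summand of a truncatable motive.
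\end{thm}

The first step of the proof replaces a complex of varieties by a single pair. It uses an algebraic version of the mapping cylinder.

\begin{prop}\label{prop:pair}
Every compact object $N$ of $\SH(k;\Q)$ is a direct summand of $\M(\Aff^d,Z)(r)[s]$ for some integers $d,r,s$ and some closed subset $Z\subsetneq\Aff^d$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a finite diagram.} View $N$ as a $T$-spectrum $(N_r)_r$. It is the colimit of the motives $\Sigma_T^\infty(N_r)(-r)[-2r]$, so by compactness it is a direct summand of one of them. Let $F$ be the presheaf of spectra on smooth affine varieties underlying $N_r$. Since $F\otimes\Q\simeq F$, the rational motive associated to $F$ is $\Sigma_T^\infty(N_r)$.

Next, $F\simeq\colim_s\Sigma^\infty(P_s)[-s]$, where $P_s=\Omega^\infty(F[s])$ is a presheaf of pointed spaces, and $\Sigma^\infty(P_s)$ is a direct summand of $\Sigma_+^\infty(P_s)$. The presheaf $P_s$ is a colimit of representable presheaves, and hence a filtered colimit of finite such colimits. A finite simplicial set receives a cofinal map from a finite poset \cite[\S 4.2.3]{Lur09}. Using compactness again, we may therefore assume that
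$$N=\colim_{i\in I}\M(X_i),$$
where $I$ is a finite poset and $(X_i)_{i\in I}$ is a diagram of affine varieties. We denote its transition maps by $f_{ji}:X_i\to X_j$, for $i\leq j$.

\emph{Step 2: realizing the colimit.} Choose closed immersions $X_i\subset\Aff^{d_i}$. Let ${\rm Ch}$ be the poset of nonempty chains in $I$. For $\sigma\in{\rm Ch}$ with least element $i$, define closed subvarieties
\begin{align*}
F_\sigma&=\Big\{x\in\prod_{j\in I}\Aff^{d_j}\ \Big|\ x_i\in X_i\text{ and }x_j=f_{ji}(x_i)\text{ for }j\in\sigma\Big\},\\
\Delta^\sigma&=\Big\{t\in\Aff^I\ \Big|\ \sum_jt_j=1\text{ and }t_j=0\text{ for }j\notin\sigma\Big\}.
\end{align*}
For $\tau\subset\sigma$ we have $\Delta^\tau\subset\Delta^\sigma$ and $F_\sigma\subset F_\tau$. The projection $F_\sigma\to X_{\min(\sigma)}$ is a trivial bundle of affine spaces, and it is natural in $\sigma$.

For a simplicial subcomplex $L\subset{\rm Ch}$, set
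$$Z_L=\bigcup_{\sigma\in L}\Delta^\sigma\times F_\sigma\qquad\text{and}\qquad N_L=\int^{\sigma\in L}\M(\Delta^\sigma\times F_\sigma).$$
Here the coend is the colimit of the $\M(\Delta^\tau\times F_\sigma)$ over the pairs $\tau\subset\sigma$ in $L$. We claim that the natural morphism $N_L\to\M(Z_L)$ is an equivalence. Suppose that we add to $L$ a simplex $\sigma$ whose proper faces are all in $L$. The coend is then modified by a pushout along
$$\colim_{\tau\subsetneq\sigma}\M(\Delta^\tau\times F_\sigma)\to\M(\Delta^\sigma\times F_\sigma).$$
By the Mayer--Vietoris property for closed covers, the source is $\M(\partial\Delta^\sigma\times F_\sigma)$. On the other hand, we have the equality of closed subsets
$$Z_L\cap(\Delta^\sigma\times F_\sigma)=\partial\Delta^\sigma\times F_\sigma.$$
So $\M(Z_L)$ is modified by the same pushout, and the claim follows by induction.

Taking $L={\rm Ch}$ and using $\Aff^1$-invariance, we obtain
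$$\M(Z_{\rm Ch})\simeq\colim_{\sigma\in{\rm Ch}^{\rm op}}\M(X_{\min(\sigma)})\simeq\colim_{i\in I}\M(X_i).$$
For the second equivalence, note that $\min:{\rm Ch}^{\rm op}\to I$ is cofinal: the chains with least element $\geq i$ form the subdivision of the contractible poset $I_{\geq i}$. Finally, $Z_{\rm Ch}$ is closed in an affine space $\Aff^d$ and does not contain the origin. Hence $N\simeq\M(\Aff^d,Z_{\rm Ch}\sqcup\{0\})[-1]$.
\end{proof}

By a \emph{triple} $(Y,D,E)$ of dimension $n$ we mean a smooth projective variety $Y$ of pure dimension $n$ with two divisors $D$ and $E$ such that $D+E$ is reduced with strict normal crossings. We set
$$\M(Y;D;E)=\M(Y\smallsetminus D,E\smallsetminus D).$$

\begin{lemma}\label{lem:triple}
For $Z\subsetneq\Aff^d$ closed, $\M(\Aff^d,Z)$ is a direct summand of the motive of a triple.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{dJ96}, there is an alteration $Y\to\PP^d$, with $Y$ smooth and projective, such that the inverse image of $Z\cup\PP^{d-1}$ is a strict normal crossing divisor. Let $D$ be the reduced inverse image of $\PP^{d-1}$, and let $E$ be the sum of the remaining components.

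The morphism $f:Y\smallsetminus D\to\Aff^d$ is proper between smooth varieties of the same dimension, so $f^!\Q\simeq\Q$. The composite $\Q\to f_*\Q\simeq f_!f^!\Q\to\Q$ is multiplication by the degree of $f$. Tensor it with $j_!\Q$, where $j$ is the inclusion of $\Aff^d\smallsetminus Z$. By the projection formula, $\h(\Aff^d,Z)$ is a direct summand of $\h(Y\smallsetminus D,E\smallsetminus D)$. It remains to dualize.
\end{proof}

Let $S\subset Y$ be a smooth divisor such that $D+E+S$ is reduced with strict normal crossings. We write $\M(S;D;E)$ for the motive of the triple induced on $S$. The Mayer--Vietoris property, and purity applied to the strata of $E$, give cofiber sequences
\begin{gather}
\M(S;D;E)\to\M(Y;D;E)\to\M(Y;D;E+S),\label{eq:E}\\
\M(Y;D+S;E)\to\M(Y;D;E)\to\M(S;D;E)(1)[2].\label{eq:D}
\end{gather}

\begin{lemma}\label{lem:bounds}
If $(Y,D,E)$ has dimension $n$ and $S$ as above is very ample, then
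$$\M(Y;D+S;E)\in\cD_{\leq n}\qquad\text{and}\qquad\M(Y;D;E+S)\in\cD_{\geq n}.$$
\end{lemma}

\begin{proof}
If $D=E=\emptyset$, this is the definition of a Lefschetz theory together with Remark \ref{rmk:dual}. We argue by induction on $n$ and on the number of components of $D+E$. By \eqref{eq:E} and \eqref{eq:D}, adding a component $C$ to $E$ or to $D$ replaces the motive by an extension involving the old motive and either $N[1]$ or $N(1)[1]$. Here $N$ is the motive of the same kind on $C$, formed with the very ample divisor $S\cap C$. By induction, $N$ lies in $\cD_{\leq n-1}$ in the first case of the lemma and in $\cD_{\geq n-1}$ in the second. So $N[1]$ and $N(1)[1]$ satisfy the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
By Proposition \ref{prop:pair} and Lemma \ref{lem:triple}, it suffices to show that the motive $N$ of a triple $(Y,D,E)$ is truncatable. We use induction on the dimension $n$. If $n=0$, then $N$ lies in both $\cD_{\leq0}$ and $\cD_{\geq0}$, and there is nothing to prove. Otherwise, Bertini's theorem provides a very ample $S$ as above. By induction, $N'=\M(S;D;E)$ and $N''=N'(1)[2]$ are truncatable. Fix $a\in\Z$.

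If $a<n$, take $N_{\leq a}=N'_{\leq a}$ with the morphism $N'_{\leq a}\to N'\to N$. By \eqref{eq:E}, its cofiber is an extension of $\M(Y;D;E+S)$ by $N'_{>a}$. Both lie in $\cD_{\geq a+1}$, the former by Lemma \ref{lem:bounds}.

If $a\geq n$, take $N_{>a}=N''_{>a}$ with the morphism $N\to N''\to N''_{>a}$. By \eqref{eq:D}, its fiber is an extension of $N''_{\leq a}$ by $\M(Y;D+S;E)$. Both lie in $\cD_{\leq a}$, the latter by Lemma \ref{lem:bounds}.
\end{proof}

\section{The connectivity theorem}\label{sec:main}

We now prove our main result.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a connective commutative ring spectrum, $k$ a field whose exponent characteristic is invertible in $\pi_0(\Lambda)$, and $K$ a valued field of height $1$ with residue field $k$. Let $\Gamma_W$ and $\Gamma_{W'}$ be Lefschetz theories, either both for algebraic $k$-varieties or both for rigid analytic $K$-varieties. Then $\cH(W,W')$ is connective. In particular, the motivic Hopf algebroid $\Hmot(\Gamma_W)$ is connective.
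\end{thm}

We begin with a reduction. The use of rigidity in it follows \cite[\S 7]{Ayo23}.

\begin{lemma}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:main} when the ground field is algebraically closed and $\Lambda=\Q$.
\end{lemma}

\begin{proof}
The first reduction is Lemma \ref{lem:closure}. Over an algebraically closed field, apply $\R_W^*$ to the morphism $A_{W'}\to\bG_{W'}$. By (W4), the resulting morphism
$$A_W\otimes_\Lambda A_{W'}\to\cH(W,W')$$
has a uniquely divisible cofiber. Its source is connective. If $\cH(W,W')\otimes\Q$ is connective, then so is the cofiber, and hence so is $\cH(W,W')$. We may thus assume that $\Lambda$ is a $\Q$-algebra. Let $B$ be the comparison algebra of the two theories viewed as $\Q$-linear theories. By (W1), we have $\cH(W,W')\simeq B\otimes_{\Lambda\otimes_\Q\Lambda}\Lambda$, which is connective if $B$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
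We work under the assumptions of Lemma \ref{lem:reduction}.

\emph{The algebraic case.} The motive $\bG_{W'}$ is a filtered colimit of compact motives, and $\R_W^*$ preserves colimits. So it suffices to show that every morphism $\alpha:N\to\bG_{W'}$ with $N$ compact induces zero on $\pi_i\R_W^*$ for $i<0$. By Theorem \ref{thm:trunc}, we may assume that there is a cofiber sequence
$$N_{\leq-1}\to N\to N_{\geq0}$$
with $N_{\leq-1}\in\cD_{\leq-1}$ and $N_{\geq0}\in\cD_{\geq0}$. Since $\Gamma_{W'}$ is Lefschetz, $\R_{W'}^*(N_{\leq-1}^\vee)$ is $1$-connective. Hence
$$\mathrm{Hom}(N_{\leq-1},\bG_{W'})\simeq\pi_0\,\R_{W'}^*(N_{\leq-1}^\vee)=0,$$
and $\alpha$ factors through $N_{\geq0}$. Since $\Gamma_W$ is Lefschetz, $\R_W^*(N_{\geq0})$ is connective. This proves the claim.

\emph{The rigid analytic case.} Let $A=A_W$, and let $\R^*$ be the realization of $\xi_*\Gamma_W$. The algebra $B=\R^*(\xi_*\bG_{W'})$ is connective by the algebraic case. By Lemma \ref{lem:xi}, the algebra
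$$\cH(W,W')\simeq A\otimes_{\R^*\Xi}B$$
is a filtered colimit of algebras $A\otimes_{{\rm S}_A(P[-1])}B$, with $P=A(-1)^{\oplus r}$. Since $P^\vee$, $A$ and $B$ are connective, all $A$-linear morphisms from $P[-1]$ to $A$ or to $B$ are null. So both structural morphisms factor through the standard augmentation, and
$$A\otimes_{{\rm S}_A(P[-1])}B\simeq{\rm S}_A(P)\otimes_AB.$$
This is connective because $P$ is.
\end{proof}

\begin{cor}
The motivic Hopf algebroid is connective for each of the following:
\begin{enumerate}
\item the theories of Proposition \ref{prop:examples}, which include those of \cite[Theorem 7.1]{Ayo23};
\item every theory, algebraic or rigid analytic, whose coefficient ring is connective and has positive residue characteristic at every maximal ideal;
\item $\Gamma_W$ and $\xi_*\Gamma_W$, for every rigid analytic theory $\Gamma_W$ such that $\Rig_*\Gamma_W$ is an Artin theory.
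\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Propositions \ref{prop:examples} and \ref{prop:auto} and Theorem \ref{thm:special}.
\end{proof}

\begin{cor}
Let $\Gamma_W$ and $\Gamma_{W'}$ be Lefschetz theories, and assume that $A_{W'}$ is an ordinary ring. Then $\mathrm{Hom}(\bG_W,\bG_{W'}[-i])=0$ for $i>0$. The space of morphisms of Weil spectra $\bG_W\to\bG_{W'}$ is discrete, and it is the set of $A_{W'}$-algebra homomorphisms $\pi_0\cH(W,W')\to A_{W'}$.
\end{cor}

\begin{proof}
By (W1), morphisms $\bG_W\to\bG_{W'}$ of motives, or of algebras, correspond to morphisms $\cH(W,W')\to A_{W'}$ of $A_{W'}$-modules, or of $A_{W'}$-algebras. The source is connective and the target is discrete.
\end{proof}

\section{A converse to the connectivity theorem}\label{sec:converse}

For comparison algebras, a converse is formal.

\begin{prop}
Let $\Gamma_{W'}$ be a Lefschetz theory. Let $\Gamma_W$ be a theory such that $A_W$ is a field and $\cH(W,W')\neq0$. Then $\cH(W,W')$ is connective if and only if $\Gamma_W$ is Lefschetz.
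\end{prop}

\begin{proof}
One implication is Theorem \ref{thm:main}. The two theories have the same scalar extension to $\cH(W,W')$. If this algebra is connective, the scalar extension is Lefschetz by Lemma \ref{lem:scalar}. The algebra contains $A_W$ as a direct summand, so $\Gamma_W$ is Lefschetz.
\end{proof}

The converse for the Hopf algebroid of a single theory requires some geometry.

\begin{thm}\label{thm:converse}
Let $k=\C$ and $\Lambda=\Q$. Let $\Gamma_W$ be a normalized Weil cohomology theory whose coefficient ring is a field, and assume that $\bG_W\otimes\bG_\B\neq0$. Then $\Hmot(\Gamma_W)$ is connective if and only if $\Gamma_W$ is Lefschetz.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, we only need to prove that connectivity implies the Lefschetz property.

\emph{Step 1: two gradings on one functor.} The realizations $\R_W^*$ and $\R_\B^*$ agree after scalar extension to $\cH(W,\B)$. The homotopy ring of this algebra is nonzero and its odd elements are nilpotent, so it admits a homomorphism to a field $F$. For compact $N$, we obtain an isomorphism of ungraded vector spaces
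$$\mathrm H(N):=\pi_*\R_\B^*(N)\otimes_\Q F\simeq\pi_*\R_W^*(N)\otimes_{A_W}F.$$
It is natural in $N$ and compatible with shifts and tensor products. Thus $\mathrm H$ has two natural gradings, both written cohomologically. We denote by $\mathrm H^i$ the part of Betti degree $i$, and by $\Fil^a$ the sum of the parts of $W$-degree at least $a$. Tate twists change neither grading, since $\Gamma_W$ is normalized.

We claim that every natural $F$-linear endomorphism of $\mathrm H$ preserves $\Fil$. After a shift, a component lowering the $W$-degree by $j>0$ gives a natural transformation $\theta:\pi_{-j}\R_W^*\to\pi_0\R_W^*\otimes_{A_W}F$. We have
$$\pi_{-j}\cH(W,W)=\colim_{(N,\alpha)}\pi_{-j}\R_W^*(N),$$
where $N$ is compact and $\alpha:N\to\bG_W$ is a morphism, that is, a linear form on $\pi_0\R_W^*(N)$. The rule $(\alpha,\beta)\mapsto\alpha(\theta(\beta))$ defines an additive map from this colimit to $F$. The colimit vanishes by assumption. Hence $\theta=0$, which proves the claim.

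Apply the claim to the projectors of the Betti grading. It shows that $\Fil$ is the direct sum of filtrations on the $\mathrm H^i$. Morphisms of motives preserve the $W$-grading, so they induce strict morphisms on each $\mathrm H^i$.

Apply it next to the Tannakian group of mixed Hodge structures, which acts on $\mathrm H$ through the Hodge realization \cite{Tub}. The claim remains valid after any extension of $F$. So the filtration on $\mathrm H^i(N)$ is stable under the Mumford--Tate group.

\emph{Step 2: the filtration is trivial on projective varieties.} Say that a filtered vector space has \emph{level} $i$ if it equals its $\Fil^i$ and its $\Fil^{i+1}$ is zero. We write $\mathrm H^i(X)$ for $\mathrm H^i(\h(X))$, and similarly for pairs. We show that $\mathrm H^i(X)$ has level $i$ for every connected smooth projective $X$, by induction on $n=\dim(X)$. The case $n=0$ is clear.

Choose a Lefschetz pencil of high degree on $X$, with monodromy group $\pi$, and let $Y$ be a very general member. For $i<n$, restriction embeds $\mathrm H^i(X)$ in $\mathrm H^i(Y)$. For $i>n$, the Gysin morphism maps $\mathrm H^{i-2}(Y)$ onto $\mathrm H^i(X)$. By strictness and induction, $\mathrm H^i(X)$ has level $i$ for $i\neq n$. For $i=n$, consider the exact sequence
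$$\mathrm H^{n-1}(Y)\to\mathrm H^n(X,Y)\to\mathrm H^n(X)\to\mathrm H^n(Y).$$
The image of the first map has level $n$, and so does the last term. By strictness, $\Phi=\Fil^{n+1}\mathrm H^n(X,Y)$ maps isomorphically onto $\Fil^{n+1}\mathrm H^n(X)$.

Since $Y$ is very general, a subgroup $\pi'\subset\pi$ of finite index acts through the Mumford--Tate group of $\mathrm H^n(X,Y)$ \cite[Lemma 4]{And92}. So $\pi'$ preserves $\Phi$. It acts trivially on $\Phi$, because $\Phi$ embeds in $\mathrm H^n(X)$.

On the other hand, $\mathrm H^n(X,Y)$ has no $\pi$-invariants. Indeed, the homology $\mathrm H_n(X,Y;\Q)$ is generated by the Lefschetz thimbles $\Delta_j$, and the local monodromies act by
$$c\longmapsto c\pm\langle\partial c,\partial\Delta_j\rangle\,\Delta_j;$$
see \cite[\S\S5--6]{Lam81}. The vanishing cycles $\partial\Delta_j$ are conjugate up to sign, and they are nonzero when the degree is high. By the hard Lefschetz theorem for Betti cohomology, the intersection form on their span is nondegenerate. Therefore every $\Delta_j$ vanishes in the coinvariants, as required.

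Summing the translates of $v\in\Phi$ over $\pi/\pi'$ gives an invariant, hence zero. The image of this sum in $\mathrm H^n(X)$ is $[\pi:\pi']$ times the image of $v$. Thus $\Fil^{n+1}\mathrm H^n(X)=0$, and
$$\Fil^{n+1}\mathrm H(X)=\bigoplus_{i>n}\mathrm H^i(X).$$
The Poincar\'e pairing is perfect of degree $2n$ for both gradings. Taking orthogonal complements gives $\Fil^n\mathrm H(X)=\bigoplus_{i\geq n}\mathrm H^i(X)$. So $\mathrm H^n(X)$ has level $n$.

\emph{Step 3: conclusion.} Let $Y$ now be any smooth very ample divisor in $X$. By Step 2 and strictness, $\mathrm H^i(X,Y)$ has level $i$. It vanishes for $i<n$ by the weak Lefschetz theorem for Betti cohomology. Hence $\R_W^*\h(X,Y)$ lies in cohomological degrees $\geq n$. By Remark \ref{rmk:dual}, $\Gamma_W$ is Lefschetz.
\end{proof}

\begin{exm}\label{exm:shear}
Send a mixed Hodge structure to the complex with zero differential obtained by placing the summand $I^{p,q}$ of Deligne's splitting in cohomological degree $2(p-q)$. This is an exact symmetric monoidal functor to complexes of $\C$-vector spaces. Compose its derived functor with the symmetric monoidal Hodge realization of \cite{Tub}. By \cite[Theorems 1.16 \& 1.21]{Ayo23}, we obtain a Weil cohomology theory $\Gamma_W$ for complex varieties with $A_W=\C$.

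This theory is normalized, since $p=q$ for Tate objects. It agrees with Betti cohomology over $\C[u,u^{-1}]$, with $u$ of degree $2$, so $\bG_W\otimes\bG_\B\neq0$. It is not Lefschetz, because it places the first cohomology of an elliptic curve in degrees $-1$ and $3$. By Theorem \ref{thm:converse}, $\Hmot(\Gamma_W)$ is not connective.
\end{exm}

\end{document}
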